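\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sy}{\mathbb S}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Uc}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

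\title[Statistical solutions to the homaloidal PDE]{Statistical solutions to the homaloidal PDE: stability and recursive regressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Am\'endola, Gustafsson, Kohn, Marigliano and Seigal matched the complex varieties of Gaussian maximum likelihood degree one with the solutions of a first-order partial differential equation. We prove that a solution belongs to a statistical model exactly when it has no zero and no pole on the Siegel half-space. We then parametrize the statistical solutions with simple poles: their models are the systems of recursive linear regressions. Every statistical model with rational maximum likelihood estimator (MLE) that contains the independence model is of this kind. In particular, a Gaussian model that does not depend on the units of its variables has rational MLE if and only if its Zariski closure is that of a directed acyclic graphical model.
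\end{abstract}

\maketitle

{\footnotesize\textbf{Keywords:} maximum likelihood degree, multivariate Gaussian, stable polynomial, graphical model}

\section{Introduction}

A statistical model has \emph{maximum likelihood degree} (ML degree) one if, for general data, its likelihood function has a single complex critical point. Its maximum likelihood estimator (MLE) is then a rational map. In the discrete setting these models are understood in three stages. Huh showed that the complex varieties of ML degree one solve a system of differential equations, and he parametrized the solutions \cite{Huh14}. Duarte, Marigliano and Sturmfels identified the solutions that come from statistical models \cite{DMS21}.

The first stage for Gaussians is the main theorem of Am\'endola, Gustafsson, Kohn, Marigliano and Seigal \cite[Theorem~3.5]{AGKMS24}, a bijection between complex varieties of ML degree one and solutions to their \emph{homaloidal PDE}. The bijection does not see which varieties are statistical models, and it concerns only general data. Parametrizing the solutions is posed there as an open problem.

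We strengthen that theorem in two ways. First, we show that statistical models correspond exactly to the solutions without zeros or poles on the Siegel half-space (Theorem~\ref{thm:stable}). It follows that each such model is a smooth contractible manifold, and that the rational formula gives the unique maximizer of the likelihood for \emph{every} positive definite sample covariance matrix. Second, we parametrize the statistical solutions with simple poles (Theorem~\ref{thm:rec}). Their models are systems of recursive regressions, and they are precisely the models of ML degree one that contain, in some basis, all distributions with independent coordinates. Neither result assumes anything about the equations of the model. We do not parametrize the solutions with higher-order poles. Example~\ref{ex:cyclide} shows that regressions with a common variance do not explain all of them.

{\bf Other related work.}
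The homaloidal PDE of a linear form is solved in \cite[Theorem~6.2]{AGKMS24}, and Gustafsson classified the curves of ML degree one \cite{Gus23}. An undirected graphical model has ML degree one exactly when its graph is chordal \cite{SU10,ADMV24}. Further linear models with explicit formulae appear in \cite{CMS24,CGIK26}. It is classical that recursive regressions can be fitted one equation at a time, see \cite{Wer80}; our contribution is the converse. Polynomials without zeros on the Siegel half-space were named \emph{psd-stable} by J\"orgens and Theobald \cite{JT18}.

\medskip

We now fix notation. Let $\Sy$ be the space of real symmetric $m\times m$ matrices, with pairing $\langle S,K\rangle=\tr(SK)$, and put $n=\dim\Sy$. Let $\PD$ be the positive definite cone and $\Delta$ the space of diagonal matrices. The log-likelihood of a concentration matrix $K$, given a sample covariance matrix $S$, is
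\[
\ell_S(K)=\log\det K-\langle S,K\rangle .
\]
As in \cite{AGKMS24}, models are closed under scalar multiples, so we work with irreducible affine cones $X\subseteq\Sy_\CC$. We call $X$ \emph{statistical} if $X\cap\PD$ is Zariski dense in $X$. By \cite[Corollary~5.3]{AGKMS24}, the cones of ML degree one are in bijection with the homogeneous rational functions $\Phi$ that satisfy
\begin{equation}\label{pde}
\Phi=\det(-\nabla\log\Phi).
\end{equation}
The MLE is $\Psi=-\nabla\log\Phi$, and $X$ is the closure of its image. We write
\[
\Phi=c\prod_g g^{-b_g},\qquad G=\prod_g g,
\]
where $g$ runs over the distinct prime factors of $\Phi$ over $\CC$ and $b_g\neq0$.

The paper proceeds as follows. Section~\ref{sec:lines} computes the gradient of $G$ along the lines on which the MLE is constant up to scale. Section~\ref{sec:stable} characterizes the statistical solutions. Section~\ref{sec:rec} states the classification and proves its combinatorial part. Section~\ref{sec:linear} collects what we need about linear models, and Section~\ref{sec:simple} completes the proof. Section~\ref{sec:ex} treats graphical models and gives examples.

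\section{Characteristic lines}\label{sec:lines}

In this section $X$ is statistical of ML degree one, so $X$ and $\Phi$ are defined over $\RR$. Constants $C$ depend only on $X$. The norm \emph{at} $K\in\PD$ is the Frobenius norm after a change of basis that turns $K$ into the identity. For a polynomial $g$ and a point $w$, we write $g_w$ for the lowest-degree homogeneous part of $S\mapsto g(w+S)$.

The conormal variety $\Nc$ is the closure of $\{(K,N): K\in X^{\rm sm},\ N\perp T_KX\}$. It is irreducible of dimension $n$, its real points with $K\succ0$ are Zariski dense, and it satisfies $\langle K,N\rangle=\langle K,dN\rangle=0$. Its second projection is the dual variety $X^\vee$. The map $(K,N)\mapsto N+K^{-1}$ is birational, so general points of $\Nc$ correspond to general $S$. By continuity, whenever $G(S)\ne0$,
\begin{equation}\label{graph}
K=\Psi(S)\iff \det K\ne0\text{ and }(K,S-K^{-1})\in\Nc .
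\end{equation}
Hence $\Psi(N+tK^{-1})=K/t$ wherever $G$ does not vanish. These \emph{characteristic lines} lie in the linear spaces that define Gustafsson's adjoined Gauss map \cite{Gus23}. We call the zeros of $G$ on such a line its \emph{focal points}; $N$ is one of them. Note that $G(S)\neq0$ if and only if $\Phi$ is holomorphic and nonzero near $S$.

\begin{lemma}\label{lem:real}
Let $(K,N)\in\Nc$ be real, with $K\succ0$ a smooth point of $X$. Let $\kappa_j\in\RR$ be the eigenvalues of the Hessian of $\langle N,\cdot\rangle|_X$ at $K$, with respect to the norm at $K$. For $t\in\CC^*$, we have $G(N+tK^{-1})=0$ if and only if $t=-\kappa_j$ for some $j$. In particular $G(K^{-1})\ne0$.
\end{lemma}

\begin{proof}
Put $S=N+tK^{-1}$. The function $K'\mapsto-\ell_S(K'/t)$ on $X$ is critical at $K$, and its Hessian has eigenvalues $1+\kappa_j/t$. If they are nonzero, the critical point depends holomorphically on $S$, so $G(S)\neq0$. If $G(S)\ne0$, differentiating the likelihood equations of $\Psi$ shows that the Hessian is surjective. For the last claim take $N=0$.
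\end{proof}

Let $(K,N)\in\Nc$ be general, scaled so that $\det K=1$, and let $w=N+tK^{-1}$ be a focal point. Then $(K,N,t)$ is a general point of a component $\mathcal E$, of dimension $n-1$, of the variety of all such triples. The points $w$ sweep out a cone $W\subseteq V(G)$. Each factor $g$ has constant multiplicity along $W$ near $w$, so $g_w$ is invariant under translation by $T_wW$. Put $A=(T_wW)^\perp$.

If $t=0$, then $W=X^\vee$ and $K\in A$, and we set $Q=\{K'\in A:\det K'=1\}$. If $t\neq0$, then $0\notin K+A$ because $\langle K,w\rangle=mt$, and we let $Q$ be the irreducible component through $K$ of $\{K'\in K+A:\det K'=1\}$. It is unique by part (a) below. Call $K'\in Q$ \emph{regular} if $\det|_{K+A}$ is not critical at $K'$ and the Gauss map
\[
\gamma:Q\dashrightarrow\PP(\Sy_\CC/T_wW),\qquad K'\mapsto[K'^{-1}],
\]
is a local isomorphism there.

\begin{lemma}\label{lem:focal}
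In this situation the following hold.
\begin{enumerate}[label=(\alph*)]
\item The point $K$ is regular.
\item If $K'$ is regular, then $G_w(K'^{-1})\ne0$, and $\Psi(w+sK'^{-1})=K'/(t+s)$ for small $s\ne0$.
\item Regular points with the same image under $\gamma$ are proportional.
\item If $(K,N)$ is real and $K\succ0$, then $\|\nabla\log G_w(K^{-1})\|\le C$ at $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\mathcal E$ we have $\langle K,dw\rangle=m\,dt$. So locally $t=\tau(w)$ for a holomorphic function $\tau$ on $W$. The pairs $(w',K')$ with $w'\in W$ near $w$ and $\langle K',\cdot\rangle=m\,d\tau$ on $T_{w'}W$ form an affine bundle $\mathcal B$ of dimension $n$, whose fiber over $w$ is $K+A$. Locally $\mathcal E$ is a hypersurface of $\mathcal B$, contained in $\mathcal B_1=\{\det K'=1\}$.

(a) By density we may take $(K,N)$ real with $K\succ0$. Then $w$, $\mathcal E$ and $A$ are real, by Lemma~\ref{lem:real}. If $t=0$, the determinant is not critical at $K$ by homogeneity. If $t\ne0$, then $W$ is not a hypersurface: $\Psi$ stays bounded as we approach $w$ along the line, whereas $\|\Psi\|\to\infty$ at general points of $V(G)$. So the fiber of $\mathcal E\to W$ contains a real curve through $K$, on which the determinant is constant. As $\log\det$ is strictly concave, $K$ is again not critical. The Hessian of $\log\det$ is definite, so $\gamma$ is a local isomorphism.

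(b), (c) The relation $(K'',w'-\tau(w')K''^{-1})\in\Nc$ holds on $\mathcal B_1$ near $(w,K)$. It also holds near $(w,K')$, by analytic continuation along $Q$ if $t\ne0$, and by biduality if $t=0$. Consider the map
\[
\pi:\mathcal B_1\times\CC\to\Sy_\CC,\qquad (w',K'',s)\mapsto w'+sK''^{-1}.
\]
Since $K'$ is regular, $\pi$ lifts to a local isomorphism at $(w,K',0)$ onto the blow-up of $\Sy_\CC$ along $W$. By \eqref{graph},
\[
\Psi\circ\pi=K''/(\tau+s),\qquad \Phi\circ\pi=(\tau+s)^{-m}.
\]
So $[K']$ is the limit of $[\Psi]$ at the point $\gamma(K')$ of the blow-up, which proves (c). Moreover $G\circ\pi\neq0$ for $s\ne0$. Thus the zeros of the holomorphic germ $s^{-\deg G_w}\,G\circ\pi$ lie in $\{s=0\}$. They do not fill this hypersurface, so there are none. The value of the germ at $(w,K',0)$ is $G_w(K'^{-1})$.

(d) We claim that $A$ contains a nonzero positive semidefinite matrix. This is clear for $t=0$. If it fails for $t\neq0$, then $\{K'\in K+A: K'\succ0,\ \det K'\ge1\}$ is a compact convex body of dimension at least two. Its boundary is connected and consists of regular points of $Q$. Two opposite points of it contradict (c).

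Now change basis so that $K=I$. The germ of $\gamma$ at $I$ depends only on $A$. It is a local isomorphism for each real $A$ that contains a nonzero positive semidefinite matrix, because then $I\not\perp A$. These $A$ form a compact set. So the images of regular points cover the image of a complex ball of fixed radius around $I$. By (b), $G_w$ has no zero on that ball, and its degree is at most $\deg G$. The bound follows.
\end{proof}

\begin{proposition}\label{prop:grad}
Let $(K,N)\in\Nc$ be general, with distinct focal points $w_j=N+t_jK^{-1}$. For each factor $g$ of $G$ and $S=N+tK^{-1}$,
\[
\nabla\log g(S)=\sum_j\frac{\nabla\log g_{w_j}(K^{-1})}{t-t_j}=\sum_j\nabla\log g_{w_j}(S).
\]
\end{proposition}

\begin{proof}
The left side is rational in $t$. It vanishes at infinity because $g(K^{-1})\ne0$. Since $g_{w_j}(K^{-1})\ne0$, its polar part at $t_j$ is the one displayed. The second equality holds because $g_{w_j}$ is homogeneous and invariant under translation by $w_j$.
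\end{proof}

\section{Statistical solutions to the homaloidal PDE}\label{sec:stable}

This section proves our first main result. Let $\Tc=\{S\in\Sy_\CC:\Re S\succ0\}$. A homogeneous polynomial is \emph{psd-stable} if it has no zero on $\Tc$, or equivalently on the Siegel half-space $i\Tc$.

\begin{theorem}\label{thm:stable}
Let $X$ be an irreducible cone of ML degree one and $\Phi$ its solution to \eqref{pde}. Then $X$ is statistical if and only if every prime factor of the numerator and the denominator of $\Phi$ is psd-stable. In this case,
\begin{equation}\label{bound}
|\Phi(S)|\le\frac1{\det\Re S}\qquad\text{for all }S\in\Tc .
\end{equation}
\end{theorem}

Before the proof we recall some facts from \cite{Gar59,ABG70}. A psd-stable form $g$ is real up to a scalar, and $\nabla\log g\succeq0$ on $\PD$. The component $\Lambda_g$ of $\Sy\setminus V(g)$ that contains $\PD$ is a convex cone, and $g$ has only real roots on real lines with direction in $\Lambda_g$. For real $w$, the form $g_w$ is psd-stable and has no zero on $\Lambda_g$.

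We give $\Tc$ the Riemannian metric whose value at $S$ is the norm at $(\Re S)^{-1}$. It is homogeneous, hence complete. On $\Tc^\circ=\Tc\setminus V(G)$ define
\[
f(S)=\log|\Phi(S)|+\log\det\Re S,\qquad Z(S)=(\Re S)^{1/2}\,\Psi(S)\,(\Re S)^{1/2}.
\]
The PDE ties the value of $f$ to its gradient:
\begin{equation}\label{fZ}
f=\log|\det Z|,\qquad \|df\|=\|Z-I\|.
\end{equation}
So $\|df\|$ is bounded below wherever $f$ is bounded away from zero. We show that $f$ has a ridge of local maxima at height zero. A pole of $\Phi$ would then force a mountain pass, in the sense of \cite{AR73}, at negative height. In the next two lemmas $X$ is statistical.

\begin{lemma}\label{lem:ball}
There is $r>0$ such that, for general real $(K,N)\in\Nc$ with $K\succ0$, the polynomial $G$ has no zero within distance $r$ of $K^{-1}+iN$.
\end{lemma}

\begin{proof}
Let $\mathcal P=\{S\in\Sy:G(S)\ne0,\ \Psi(S)\succ0\}$. For $S\in\mathcal P$ put
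\[
p_S(t)=G(S+t\Psi(S)^{-1}),\qquad \rho(S)=|G(S)|/\|p_S\|\in(0,1],
\]
where $\|p_S\|$ is the Euclidean norm of the coefficients. Other norms are taken at $\Psi(S)$.

Let $S$ be general. By Proposition~\ref{prop:grad} and Lemma~\ref{lem:focal}(d), $\nabla G(S+t\Psi(S)^{-1})$ is a combination, with bounded coefficients, of the polynomials $p_S(t)/(t-t')$, where $t'$ is a root of $p_S$. So its norm is at most $C\|p_S\|$ for $|t|\le1$. The roots of $p_S$ have modulus at least $\rho/C$. By Lemma~\ref{lem:real}, each eigenvalue of the Hessian of $\ell_S|_X$ at $\Psi(S)$ is $-1$ or such a root, so $\|d\Psi\|\le C/\rho$. The chain rule now gives
\[
\|d\Psi\|,\ \big\|d\log|G|\big\|,\ \big\|d\log\|p_S\|\big\|\ \le\ C/\rho,\qquad\text{hence}\qquad\|d\rho\|\le C .
\]
By continuity these bounds hold on all of $\mathcal P$.

Suppose that $\rho(S_0)\ge\rho_0$. Along real segments from $S_0$, of a length depending only on $\rho_0$, the quantities $\rho$, $\Psi$ and $|G|$ change by bounded factors. In particular these segments stay in $\mathcal P$. So $G/G(S_0)$ is bounded on a real ball of fixed radius around $S_0$. Having bounded degree, it is bounded on every complex ball of fixed radius around $S_0$.

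Given $(K,N)$, let $S_0=N+t_0K^{-1}$ maximize $|G|$ over $t_0\in[1,2]$. Then $\rho(S_0)\ge1/C$. The focal points are real, so $|G(N-iK^{-1})|\ge|G(S_0)|/C$. By the Cauchy estimates, $G$ has no zero on a ball of fixed radius around $N-iK^{-1}$. Now multiply by $i$.
\end{proof}

\begin{lemma}\label{lem:ridge}
There are $\eta>0$ and a nonempty open set $\Omega$, with closure in $\Tc^\circ$, such that $\max_\Omega f=0$, $f\le-3\eta$ on $\partial\Omega$, and $\Re\Phi>0$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $\Cc$ be the closure in $\Tc$ of the set of points $K^{-1}+iN$ from Lemma~\ref{lem:ball}. These points form a real manifold of dimension $n$. On $\Cc$ we have $Z=I$, so $f=0$ and $df=0$. By Lemma~\ref{lem:ball}, the derivatives of $f$ of order at most three are uniformly bounded within distance $r/2$ of $\Cc$.

Since $\log|\Phi|$ is pluriharmonic, the Hessian $H$ of $f$ at a critical point satisfies $H(v,v)+H(iv,iv)=-\|v\|^2$. So if $v\in\ker H$, then $iv$ is an eigenvector with eigenvalue $-1$. Therefore $H$ has eigenvalues $0$ and $-1$, each of multiplicity $n$, at the points above, and by continuity on all of $\Cc$.

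Near $S_0\in\Cc$, consider the points at which $df$ vanishes on the $(-1)$-eigenspace of $H_{S_0}$. They form a connected, analytic, totally real $n$-manifold $\Cc'$ that contains all nearby critical points. An open part of $\Cc'$ is critical, hence all of it is. By \eqref{fZ} and \eqref{graph}, each point of $\Cc'$ is $K^{-1}+iN$ for a real pair $(K,N)\in\Nc$ with $K\succ0$. No open part of $\Cc'$ lies in a complex hypersurface, so general pairs are dense and $\Cc'\subseteq\Cc$.

Thus $\Cc$ is a closed submanifold with normal Hessian $-1$. Taylor expansion along normal geodesics gives $f\le-d^2/4$ and $\|Z-I\|\le Cd$ at distance $d$ from $\Cc$, uniformly for small $d$. Take for $\Omega$ a neighborhood of $\Cc$ of small fixed radius.
\end{proof}

The mountain pass argument must cope with the points where $\Phi$ is indeterminate. For this we use stratified Morse theory \cite[I.3, II.2, II.4]{GM88} in the following form. Let $\Gamma$ be a Whitney stratified complex hypersurface in a manifold. Let $x$ be a nondegenerate critical point of index $\lambda$ of a real function $\Theta$, on a stratum of codimension $k\geq1$ in $\Gamma$. Near $x$, the set $\{\Theta<\Theta(x)\}$ has the homotopy type of the join of a $(\lambda-1)$-sphere with the complex link, and that link is a bouquet of $(k-1)$-spheres \cite{Le79}. In particular the set is nonempty and connected when $k\ge2$.

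\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Suppose that $X$ is statistical. Write $\Phi=\Phi_1/\Phi_2$ in lowest terms and consider the hypersurface
\[
\Gamma=\{(S,z)\in\Tc\times\CC^*:\Phi_1(S)=z\,\Phi_2(S)\}.
\]
It is the union of a copy of $\Tc^\circ$ with $(\Tc\cap V(\Phi_1,\Phi_2))\times\CC^*$. Stratify it with $\Tc^\circ$ as the open stratum, and extend $f$ as $\log|z|+\log\det\Re S$. Decreasing $\eta$, we may assume that $-\eta$ is a regular value on every stratum. By \eqref{fZ} there is $\delta>0$ with $\|df\|\ge\delta$ on $\Tc^\circ\cap\{f\le-\eta/2\}$. We claim that
\begin{equation}\label{claim}
\Tc^\circ\cap\{f>-\eta\}\subseteq\Omega .
\end{equation}

Suppose that $S_1$ violates this. Join it by a path in $\Tc^\circ$ to a point $S_0\in\Omega$ with $f(S_0)=0$, and choose $M$ such that $f>-M$ on the path. By completeness there is a smooth, compactly supported $\beta:\Tc\to[0,1]$ that equals one on the path and satisfies $M\|d\beta\|<\delta/2$. For $0\le t\le M$ put
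\[
\Gamma_t=\{x\in\Gamma:f+t\beta>-\eta\}.
\]
The points $S_0,S_1$ are connected in $\Gamma_M$. They are not connected in $\Gamma_\eta$, which misses $\partial\Omega$.

Consider the stratified critical points of $f+t\beta$ at level $-\eta$. There are none on $\Tc^\circ$, by the choice of $\beta$. There are none on strata of codimension one, because these are tangent to the $z$-direction. There are none where $\beta=0$, because there $d\beta=0$. So for all $t$ they lie in a compact subset of $\{\beta>0\}$. There $\Gamma_t=\{\Theta<t\}$ with $\Theta=-(f+\eta)/\beta$. Perturb $f$ slightly near this compact set to make $\Theta$ a stratified Morse function. The bounds above are uniform, so they persist, and all critical points lie on strata of codimension at least two. Hence every point of $\{f+t\beta=-\eta\}$ has arbitrarily small neighborhoods that meet $\Gamma_t$ in a nonempty connected set. At critical points this is the fact quoted above, and elsewhere it is Thom's isotopy lemma.

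Let $t$ be the infimum of the parameters for which $S_0$ and $S_1$ are connected. Paths are compact, so they are not connected in $\Gamma_t$. By the local statement, $\{f+t\beta\ge-\eta\}$ is then the union of two disjoint closed sets, one containing $S_0$ and the other $S_1$. Choose disjoint open neighborhoods of them. The sets $\Gamma_{t'}$ vary only within a compact part of $\Gamma$, so these neighborhoods cover $\Gamma_{t'}$ for $t'$ slightly larger than $t$. This contradicts the choice of $t$ and proves \eqref{claim}.

We return to the unperturbed $f$. By \eqref{claim} we have $f\le0$. This gives \eqref{bound} and shows that $\Phi$ is holomorphic on $\Tc$. The vector field $\nabla f/\|\nabla f\|^2$ is bounded on $\{f\le-\eta/2\}$, and its flow keeps away from the zeros of $\Phi$. After a cutoff, it deforms every loop in $\Tc^\circ$ into $\{f>-\eta\}\subseteq\Omega$, where $\Re\Phi>0$. So $\Phi$ has winding number zero along every loop in $\Tc^\circ$. Hence it has no zeros on $\Tc$, and $G$ is psd-stable.

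Conversely, let all factors be psd-stable. For $S\in\PD$, the matrix $S^{1/2}\,\nabla\log g(S)\,S^{1/2}$ is positive semidefinite with trace $\deg g$. So $Z$ is real and bounded on $\PD$, and $f$ is bounded above there. On the complete manifold $\PD$, such a function has points of arbitrarily small gradient. At these points $\Psi\succ0$, by \eqref{fZ}. Thus $\Psi$ maps a nonempty open subset of $\Sy$ into $X\cap\PD$, and $X$ is statistical.
\end{proof}

\begin{corollary}\label{cor:global}
Let $X$ be statistical of ML degree one. Then $X$ is smooth along $X\cap\PD$, and this set is contractible. For every $S\in\PD$, the matrix $\Psi(S)$ is positive definite. It is the only complex critical point of $\ell_S$ on $X^{\rm sm}$ and the unique maximizer on $X\cap\PD$.
\end{corollary}

\begin{proof}
By \eqref{graph} with $N=0$, we have $\Psi(K^{-1})=K$ for all $K\in X\cap\Tc$. The matrix $\Psi$ is invertible throughout $\PD$ and positive definite somewhere on it, hence everywhere on it. So $K\mapsto\Psi(K^{-1})$ retracts $\PD$ onto $X\cap\PD$, and locally it is a holomorphic retraction onto $X$. This gives contractibility and smoothness. The maximum of $\ell_S$ on $X\cap\PD$ is attained, and \eqref{graph} identifies every critical point.
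\end{proof}

\section{Recursive regressions}\label{sec:rec}

We now describe the solutions that appear in our classification. For a subspace $Y$, the \emph{minor} $\det S_Y$ is the determinant of the bilinear form $S$ restricted to $Y$. It is defined up to a scalar, and it is irreducible for $Y\neq0$.

\begin{definition}\label{def:rec}
Choose a basis $e_1,\dots,e_m$ of $\RR^m$ and subspaces $P_i\subseteq\langle e_1,\dots,e_{i-1}\rangle$. The associated \emph{recursive model} is the Zariski closure of
\[
\Big\{\sum_{i=1}^m\omega_i\,a_ia_i^\top:\ \omega_i>0,\ a_i\in e_i+P_i\Big\}.
\]
\end{definition}

Here the $i$th variable is regressed on a prescribed space of linear combinations of the earlier ones. Coordinate subspaces give the models of directed acyclic graphs (DAGs). Put $Y_i=P_i+\RR e_i$. For $S\succ0$, the minimum of $a^\top Sa$ over $e_i+P_i$ is $\phi_i=\det S_{Y_i}/\det S_{P_i}$, in compatible bases. Moreover $\nabla\phi_i=a_ia_i^\top$, where $a_i$ is the minimizer. Hence
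\begin{equation}\label{recPhi}
\Phi(S)=\det(e_1,\dots,e_m)^2\,\prod_{i=1}^m\frac{\det S_{P_i}}{\det S_{Y_i}}
\end{equation}
has $\Psi=\sum a_ia_i^\top/\phi_i$ and solves \eqref{pde}. Also $\Psi(K^{-1})=K$ on the model. So a recursive model has ML degree one, with solution \eqref{recPhi}. Our second main result is the converse.

\begin{theorem}\label{thm:rec}
Let $X$ be statistical of ML degree one. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $X$ contains $B\Delta B^\top$ for some $B\in\mathrm{GL}_m(\RR)$.
\item The denominator of $\Phi$ is squarefree.
\item Every prime factor of $\Phi$ is a minor.
\item $X$ is a recursive model, and $\Phi$ is given by \eqref{recPhi}.
\end{enumerate}
\end{theorem}

Clearly (d) implies the other statements. In this section we prove that (c) implies (d). Section~\ref{sec:simple} shows that each of (a) and (b) implies (c). We start with a way to recognize minors.

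\begin{lemma}\label{lem:minor}
Let $g$ be irreducible and psd-stable, and suppose that $\nabla g$ has rank at most one on $V(g)$. Then $g=\det S_Y$ for a real subspace $Y$.
\end{lemma}

\begin{proof}
The dual variety of $V(g)$ is $\{yy^\top:y\in Y\}$ for an irreducible cone $Y\subseteq\CC^m$. Let $y\in Y$ be general. By biduality, $V(g)$ contains the annihilator of $\{yz^\top+zy^\top:z\in T_yY\}$. This complex linear space misses $\Tc$, so by separation it is orthogonal to a real matrix $R\succeq0$, $R\ne0$. Thus $R=yz^\top+zy^\top$ with $z\in T_yY$, and semidefiniteness forces $z\in\CC^*\bar y$. So $\bar y\in T_yY$. The pairs $(y,\bar y)$ are Zariski dense in $Y\times\bar Y$, hence $\bar Y\subseteq T_yY$. Comparing dimensions, $Y$ is linear and real.
\end{proof}

The next lemma is a signed version of the theorem of Eisenbud, Green, Hulek and Popescu that small subspace arrangements are linearly joined \cite{EGHP06}.

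\begin{lemma}\label{lem:hall}
Let $b$ be a finitely supported integer function on the nonzero subspaces of $\RR^m$. Suppose that $\nu(U)=\sum_Yb_Y\dim(Y\cap U)$ is nondecreasing in $U$, that $\nu(U)\le\dim U$, and that $\nu(\RR^m)=m$. Then there are $e_i,P_i$ as in Definition~\ref{def:rec} such that, as formal sums with $[0]=0$,
\begin{equation}\label{cells}
\sum_Yb_Y[Y]=\sum_{i=1}^m\big([Y_i]-[P_i]\big).
\end{equation}
\end{lemma}

\begin{proof}
Order the support of $b$ by inclusion. We first show that the sum $b(\Uc)$ over any upper set $\Uc$ is nonnegative. We use induction on $m$, without the hypothesis $\nu(\RR^m)=m$. Intersection with a general hyperplane preserves the order among the members of dimension at least two. So the claim holds for upper sets that contain no line.

Suppose that the minimum of $b(\Uc)$ is negative, and take a maximal $\Uc$ attaining it. Then every nonempty upper set of the complement $\mathcal D$ has sum at least one. Let $Y^*$ be maximal in $\Uc$ and $a\in Y^*$ general. Then $b_{Y^*}=\nu(\RR a)\in\{0,1\}$, so $b_{Y^*}=1$. Also $\dim Y^*\ge2$, since otherwise removing $Y^*$ would lower the sum.

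The pushforward of $b$ to $\RR^m/\RR a$ has the function $U/\RR a\mapsto\nu(U)-1$, so induction applies to it. Hence $\Uc$ is not the preimage of an upper set. That is, there are $Y'\in\Uc$ and $Y\in\mathcal D$ with $Y'\subseteq Y+\RR a$. As $Y'\not\subseteq Y$, we get $Y+\RR a=Y+Y'$, and this contains $Y^*$ because $a$ is general. So $Y\cap Y^*$ is a hyperplane of $Y^*$. For a general point $p$ of it, $\nu(\RR p)$ is the sum of $b$ over the members containing $Y\cap Y^*$. Those in $\mathcal D$ contribute at least one, and $Y^*$ contributes one. The others contain $Y\cap Y^*$ properly and form an upper set without lines, so their sum is nonnegative. Thus $\nu(\RR p)\ge2$, a contradiction.

By Hall's marriage theorem, we can match the members with negative coefficient, counted with multiplicity, to members with positive coefficient that contain them. Match the remaining positive members with $0$, and refine each pair to a chain with steps of codimension one. This gives \eqref{cells} with $P_i$ a hyperplane of $Y_i$. There are $\nu(\RR^m)=m$ terms.

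Now $\nu(U)$ counts the sets $Y_i\setminus P_i$ that meet $U$. So any vectors $x_i\in Y_i\setminus P_i$ are linearly independent. For nonempty $J$, the space of relations $\sum_{j\in J}x_j=0$ with $x_j\in Y_j$ is therefore the union of its subspaces $\{x_i\in P_i\}$, and hence equals one of them. Removing such indices one at a time, we obtain an order in which $Y_i\cap(Y_1+\dots+Y_{i-1})\subseteq P_i$. The $m$ partial sums increase strictly, so they form a complete flag, and these inclusions are equalities. Choose $e_i\in Y_i\setminus P_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}, (c) implies (d)]
We have $\Phi=c\prod(\det S_Y)^{-b_Y}$, and the $Y$ are real by Theorem~\ref{thm:stable} and Lemma~\ref{lem:minor}. If $S_0$ is the orthogonal projector with kernel $U$, then $\Phi(S_0+\eps I)\asymp\eps^{-\nu(U)}$. So $\nu(\RR^m)=m$, and \eqref{bound} gives $\nu(U)\le\dim U$. Since $\Psi\succ0$, the function $\Phi$ is decreasing on $\PD$, so $\nu$ is nondecreasing. By Lemma~\ref{lem:hall}, $\Phi$ is a constant multiple of \eqref{recPhi}. The constant is one by \eqref{pde}.
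\end{proof}

\section{Linear models}\label{sec:linear}

In this section a \emph{linear model} is a subspace $L\subseteq\Sy$ that meets $\PD$ and has ML degree one. We write $\Phi_L,\Psi_L,G_L$ for its functions. A \emph{face} of $L$ is the range of a positive semidefinite matrix in $L$. A nonzero face $U$ is minimal exactly when $L\cap\Sym(U)$ is a line. We say that $L$ is \emph{rank-one generated} if its minimal nonzero faces have dimension one. For a face $U$, let $L/U$ be the image of $L$ in $\Sym(\RR^m/U)$.

\begin{lemma}\label{lem:faces}
Let $L$ be a linear model.
\begin{enumerate}[label=(\alph*)]
\item The range of each nonzero $P\in L$ contains a nonzero face.
\item If $U$ is a proper face, then $L/U$ is a linear model. For $U_1\supseteq U$, the space $U_1/U$ is a face of $L/U$ if and only if $U_1$ is a face of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise the projector $S_0=\lim_{t\to\infty}(I+tP)^{-1}$ pairs positively with every nonzero positive semidefinite matrix in $L$. So $S_0\in\PD+L^\perp$, and $G_L(S_0)\ne0$ by Theorem~\ref{thm:stable}. But $\Psi_L((I+tP)^{-1})=I+tP$ is unbounded.

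(b) Use blocks for $U\oplus U^\perp$ and put $\lambda=\sqrt x\,I\oplus I$. As $x\to0$, the space $\lambda L\lambda$ tends to $L_0=(L\cap\Sym(U))\oplus L'\oplus L/U$, where $L'$ consists of off-diagonal blocks. This limit meets $\PD$. It has ML degree one because nondegenerate critical points persist under perturbation. For block-diagonal $S\succ0$, the maximizer on $L_0$ is block-diagonal by symmetry. So the MLE of $L/U$ is rational, and $L/U$ has ML degree one by \cite[Proposition~2.12]{AGKMS24}. We also obtain
\[
\lim_{x\to0}x^{\dim U}\,\Phi_L(xI\oplus S')=c'\,\Phi_{L/U}(S'),\qquad c'>0 .
\]

Faces of $L$ clearly map to faces. Conversely, let $U_1/U$ be a face. Let $S(x,y,z)$ be scalar on $U$, $U_1\cap U^\perp$ and $U_1^\perp$, with values $x,y,z$. Comparing the maximal likelihood with its value along the face, and using \eqref{bound}, we get $\Phi_{L/U}(yI\oplus I)\asymp y^{-\dim U_1/U}$. Hence
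\[
\Phi_L(S(x,y,1))\asymp x^{-\dim U}y^{-\dim U_1/U}\qquad\text{as first $x\to0$ and then $y\to0$.}
\]
For each factor $g$, the form $g(S(x,y,z))$ has no zero with $\Re x,\Re y,\Re z>0$. So its coefficients have one sign \cite[Theorem~6.1]{COSW04}, and its support is a jump system \cite[Theorem~3.2]{Bra07}. For a form, this means the following: if $\alpha,\alpha'$ are exponents with $\alpha_i<\alpha'_i$, then raising $\alpha_i$ by one and lowering some $\alpha_j>\alpha_j'$ by one gives an exponent. So the monomial of least degree in $x$, and then in $y$, has the greatest degree in $z$. Therefore $\Phi_L(S(\eps,\eps,1))\asymp\eps^{-\dim U_1}$.

Since $\Psi_L\succ0$ and $\langle S,\Psi_L(S)\rangle=m$, we have $\Psi_L(S(\eps,\eps,1))=R/\eps+O(1)$, where $R\in L$ is positive semidefinite with range in $U_1$. The order of the determinant forces $\rank R=\dim U_1$.
\end{proof}

\begin{lemma}\label{lem:limit}
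Let linear models $L_k$ converge in a Grassmannian to a space that contains $v_1v_1^\top,\dots,v_mv_m^\top$ for some basis $v_1,\dots,v_m$. Then $L_k$ is rank-one generated for large $k$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $U_k$ be nonzero proper faces of $L_k$. Along a subsequence, $U_k$ and $L_k/U_k$ converge, and the limit of the quotients contains the images of the $v_iv_i^\top$. So for large $k$, every quotient of $L=L_k$ by a nonzero proper face is rank-one generated. By Lemma~\ref{lem:faces}(b), two consecutive nonzero faces of $L$ differ in dimension by one.

Suppose that $U$ is a minimal nonzero face with $\dim U\ge2$, the range of $R\succeq0$. It is proper since $\dim L\ge2$. Choose a face $U_1\supset U$ of dimension $\dim U+1$, and put $L_1=L\cap\Sym(U_1)$. Then $R$ is a smooth point of $\{\det=0\}\subset L_1$. Let $V(F)$ be the irreducible component through $R$. By semicontinuity, a general $P\in V(F)$ has corank one, and its multiples are the only elements of $L_1$ whose range lies in that of $P$. If $P$ is real, it is semidefinite by Lemma~\ref{lem:faces}(a).

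A general real line with positive definite direction meets $V(F)$ in $\deg F$ such points, but it contains at most two singular semidefinite matrices. If $\deg F=1$, then $V(F)$ is a linear space of semidefinite matrices, so $\dim L_1=2$. If $\deg F=2$, the positive semidefinite cone of $L_1$ is a pointed cone bounded by a quadric, that is, a Lorentz cone. In both cases all proper nonzero faces of $L_1$ are minimal. So they are hyperplanes of $U_1$.

Let $R'$ span a second extreme ray of this cone, and diagonalize $R$ and $R'$ simultaneously. Each has one zero diagonal entry, in different positions. Since $\dim U_1\ge3$, some $P=R-tR'$ with $t>0$ is singular and indefinite. By Lemma~\ref{lem:faces}(a), the range of $P$ is a minimal face. Then $P$ is semidefinite, a contradiction.
\end{proof}

Blekherman, Sinn and Velasco described all spectrahedral cones that are generated by matrices of rank one \cite{BSV17}. For linear models we can argue directly.

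\begin{lemma}\label{lem:rog}
A linear model is rank-one generated if and only if it is recursive.
\end{lemma}

\begin{proof}
In a recursive linear model, each positive definite matrix is a sum of matrices of rank one from $L$. Conversely, let $L$ be rank-one generated, and put $\mathcal R=\{[y]\in\PP^{m-1}_\CC:yy^\top\in L_\CC\}$. If $[u+iv]\in\mathcal R$ is not real, then $L$ contains $uu^\top-vv^\top$ and $uv^\top+vu^\top$. By Lemma~\ref{lem:faces}(a) it contains $\Sym\langle u,v\rangle$. So $\mathcal R$ contains the line through any two conjugate points, and by Zariski density the join of each component with its conjugate. Hence $\mathcal R$ is a union of real linear spaces.

Write the indicator function of $\mathcal R$ as $\sum b_Y1_{\PP Y}$. Then $\nu(U)$ is the Euler characteristic of $\mathcal R\cap\PP U_\CC$. We claim that it is the dimension of the largest face in $U$. Both numbers vanish if the intersection is empty. Otherwise project from a real point $a$ of it. By Lemma~\ref{lem:faces}(b), the model $L/\RR a$ is rank-one generated, and its rank-one locus is the image of $\mathcal R\setminus\{a\}$. The fibers are points or affine lines, since $\mathcal R$ is cut out by quadrics. So both numbers drop by one, and the claim follows by induction.

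Lemma~\ref{lem:hall} now writes $\mathcal R$ as the disjoint union of the sets $\PP Y_i\setminus\PP P_i$. So $L=\sum\Sym(Y_i)$ contains the associated recursive model, which has dimension $\sum\dim Y_i$. As $\mathcal R$ is closed, each nonzero $P_i$ lies in some $Y_j$ with $j<i$. Hence $\dim L\le\sum\dim Y_i$, and the two models agree.
\end{proof}

\section{Solutions with simple poles}\label{sec:simple}

Let $X$ be statistical of ML degree one. We show that, under (a) or (b) of Theorem~\ref{thm:rec}, the form $G_w$ is a product of minors at every general focal point $w$. Proposition~\ref{prop:grad} then transfers this property to $G$. The first three lemmas need neither hypothesis. For general $N\in X^\vee$ put $L_N=(T_NX^\vee)^\perp$, so that $L_N\times\{N\}\subseteq\Nc$.

\begin{lemma}\label{lem:contact}
For general real $N\in X^\vee$, the space $L=L_N$ is a linear model. We have $\Phi_L=c\prod g_N^{-b_g}$ and $V(G_L)=V(G_N)$.
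\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:focal} with $t=0$. By (a) and (c), $L$ has ML degree one. By (b), $\Phi_L(S)=\lim_{s\to0}s^m\Phi(N+sS)$ is the stated product. If $G_L(S)\neq0$, then $\Psi_L(S)$ is a multiple of a regular point, so $G_N(S)\ne0$. Taking $s$ imaginary in \eqref{bound} gives $0<|\Phi_L(S)|\le1/\det S$ on $\PD$. As $\Phi_L$ is constant along $L^\perp$, this space contains no nonzero positive semidefinite matrix. So $L$ meets $\PD$.
\end{proof}

By Theorem~\ref{thm:stable}, $\arg\Phi$ has a continuous branch $\vartheta$ on $\{\Im S\preceq0\}\setminus V(G)$ that vanishes on $\PD$.

\begin{lemma}\label{lem:sign}
For real $S\notin V(G)$, the matrix $\Psi(S)$ has $\vartheta(S)/\pi$ negative eigenvalues.
\end{lemma}

\begin{proof}
Both numbers are locally constant, so let $S=N+K^{-1}$ be general. Choose $K_0\in L_N\cap\PD$ so small that $N+K_0^{-1}\succ0$. For $0\le\theta\le1$ put $K_\theta=(1-\theta)K_0+\theta K+i\theta(1-\theta)K_0$. The path $N+K_\theta^{-1}$ runs from $\PD$ to $S$ through $\{\Im S\prec0\}$, and $\Phi=\det K_\theta$ along it. The eigenvalues of $K_0^{-1}K_\theta$ travel through the upper half-plane from $1$ to those of $K_0^{-1}K$.
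\end{proof}

Take a general real line with direction $E\succ0$. A point $S_0\in V(g)$ on it is a \emph{wall} of $g$ if $\Psi(S_0+\eps E)\succ0$ for small $\eps>0$. Suppose that $w$ is real, that $G(w)=0$, and that $\Psi(w+\eps E)\succ0$ for small $\eps>0$. Then there are walls arbitrarily close to $w$, because $G$ has only real roots on the nearby parallel lines.

\begin{lemma}\label{lem:wall}
If $S_0$ is a wall of $g$, then $\rank\nabla g(S_0)\le b_g$, and $\Psi(S_0+\eps E)^{-1}$ is bounded as $\eps\to0$.
\end{lemma}

\begin{proof}
We have $\Psi(S_0+\eps E)=R/\eps+O(1)$, where $R\succeq0$ is a nonzero multiple of $\nabla g(S_0)$. For small $\eps<0$ this matrix has at least $\rank R$ negative eigenvalues. By Lemma~\ref{lem:sign} it has exactly $b_g$. Its adjugate is $O(\eps^{-\rank R})$ and its determinant has order $\eps^{-b_g}$, so its inverse is bounded.
\end{proof}

\begin{proposition}\label{prop:contact}
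Under (a) or (b) of Theorem~\ref{thm:rec}, the model $L_N$ is recursive for general real $N\in X^\vee$, and $G_N$ is a product of minors.
\end{proposition}

\begin{proof}
Being a product of complex minors is a constructible condition on $G_N$. By Lemmas~\ref{lem:rog} and~\ref{lem:contact} and the implication from (c) to (d), it suffices to show that $L_N$ is rank-one generated for a Zariski dense set of general real $N$.

Assume (b), and put $L=L_N$. By Lemmas~\ref{lem:wall} and~\ref{lem:minor}, every factor that has a wall is a minor. Let $S$ be a boundary point of $\Lambda=\PD+L^\perp$. The polynomial $G_L$ has no zero on $\Lambda$. It vanishes at $S$, since otherwise $\Psi_L\succ0$ near $S$ and $S$ would be interior. The same holds for $G_N$. So as $s\to0^+$, the largest root $\eps_s<1$ of $\eps\mapsto G(N+s(S+\eps I))$ tends to zero. Also $\Psi\succ0$ for $\eps_s<\eps\le1$, because $s\Psi(N+s(S+I))\to\Psi_L(S+I)$. Hence a minor $g$ dividing $G$ vanishes at $N+s(S+\eps_sI)$. Passing to the limit along a sequence, $g_N(S)=0$ for one such $g$. The form $g_N$ is again a minor, and it has no zero on $\Lambda$. Thus $\Lambda$ is defined by finitely many conditions $S_Y\succ0$. Its dual cone, the positive semidefinite cone of $L$, is generated by matrices of rank one.

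Now assume (a), with $B=I$. Choose real numbers $\alpha_i$ and $\alpha_{ij}$ ($i<j$) that are linearly independent over $\mathbb Q$, with $|\alpha_i|\le1$ and all $\alpha_{ij}$ large. For $D=\diag(d_i)$ with $d_i=\pm1$, define $S_\eps(D)$ by
\[
s_{ii}=d_i\,\eps^{2\alpha_i},\qquad s_{ij}=\eps^{\alpha_i+\alpha_j+\alpha_{ij}},
\]
and put $\lambda=\diag(\eps^{\alpha_i})$. Distinct monomials in $S$ have distinct orders in $\eps$. So $S_\eps(D)$ avoids any given hypersurface for small $\eps>0$. Let $L_\eps(D)=\lambda L_N\lambda$, where $N=S-\Psi(S)^{-1}$ and $S=S_\eps(D)$. It is a linear model by Lemma~\ref{lem:contact}.

The Pl\"ucker coordinates of $L_N$ can be written as real polynomials in $S$. Suppose that the $J$th one has weight $u_J\in\mathbb Z^m$ under diagonal congruence, and that its leading monomial along $S_\eps$ has exponent $v_J\in\mathbb Z^m$ in the diagonal variables. By linear independence, the coordinates that survive in $L_0(D)=\lim_{\eps\to0}L_\eps(D)$ share the off-diagonal part of that monomial and the vector $u_J+2v_J$. They depend on $D$ only through the factor $d^{v_J}$. Hence, over $\CC$,
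\begin{equation}\label{twist}
L_0(D)=D^{-1/2}L_0(I)D^{-1/2}
\end{equation}
for every choice of the square roots. In particular $L_0(D)$ is invariant under changing the signs of the coordinates of $\RR^m$.

Since $\Delta\subseteq X$, the rational matrix $\Psi(S)-\diag(s_{ii})^{-1}$ vanishes on $\Delta$, while its denominator $G\prod s_{ii}$ does not vanish identically there. As the $\alpha_{ij}$ are large, $\lambda\Psi(S_\eps(I))\lambda\to I$. So $I\in L_0(I)$, and $L_0(I)$ has positive ML degree. By \eqref{twist} so does $L_0(D)$. Thus, for some $E\succ0$, the function $\ell_E$ has a nondegenerate complex critical point on $L_0(D)$. This invertible matrix is a limit of critical points on $L_\eps(D)$, which are positive definite by Corollary~\ref{cor:global}. So it is positive definite. Averaging over sign changes gives a positive definite diagonal $D'\in L_0(D)$, and $DD'\in L_0(I)$ by \eqref{twist}. Hence the subspace $L_0(I)\cap\Delta$ meets every open orthant, so it equals $\Delta$. By Lemma~\ref{lem:limit}, $L_\eps(I)$ is rank-one generated for small $\eps$, as required.
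\end{proof}

\begin{proposition}\label{prop:axis}
Assume (a) or (b) of Theorem~\ref{thm:rec}. Let $(K,N)\in\Nc$ be general and real with $K\succ0$, and let $w=N+tK^{-1}$ be a focal point with $t\neq0$. Then $G_w$ is a power of $p^\top Sp$ for some $p\in\RR^m$, up to a scalar.
\end{proposition}

\begin{proof}
We first show that every factor $g$ with a wall is a minor. Consider the variety of pairs $(N',a)$ with $N'\in X^\vee$ smooth and $aa^\top\in L_{N'}$. Take a component that dominates $X^\vee$, and let $Y\subseteq\CC^m$ be the cone swept out by $a$. On this component $a^\top N'a=0$ and $a^\top(dN')a=0$, so $(N'a)^\top da=0$. That is, $(a,N'a)$ lies in the conormal variety of $Y$. Only finitely many $Y$ occur.

Let $S_0$ be a wall of $g$ and write $S_0+\eps E=N_\eps+K_\eps^{-1}$ with $K_\eps=\Psi(S_0+\eps E)$. By Proposition~\ref{prop:contact}, $K_\eps$ is a sum of $m$ matrices $aa^\top\in L_{N_\eps}$. Since $K_\eps$ is unbounded, we can choose summands with $|a|\to\infty$ and $a/|a|\to a_0$ along a sequence $\eps\to0^+$. From $aa^\top\preceq K_\eps$ we get $|K_\eps^{-1}a|^2\le\|K_\eps^{-1}\|$, which is bounded by Lemma~\ref{lem:wall}. So $N_\eps a/|a|\to S_0a_0$, and $(a_0,S_0a_0)$ lies in the conormal variety of some $Y$. This says that $S_0$ lies in the dual variety of $\{yy^\top:y\in Y\}$. As $S_0$ is general in $V(g)$, that dual variety equals $V(g)$. By biduality and Lemma~\ref{lem:minor}, $g$ is a minor.

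We may assume $\det K=1$ and, after replacing $N$ by $-N$ if necessary, $t>0$. We use the notation of Lemma~\ref{lem:focal}. Since $\Psi(w+sK^{-1})=K/(t+s)\succ0$, there are walls close to $w$. So some factor $g=\det S_Y$ vanishes at $w$. Then $g_w$ is the minor of the kernel of $w|_Y$. Let $p\ne0$ be a real vector in this kernel. As $g_w$ is invariant under $T_wW$, we have $pp^\top\in A$.

Every real regular point $K'\in Q$ is positive definite. To see this, join $K^{-1}$ to $K'^{-1}$ by a path $\xi$ through $\{\Im S\prec0\}$. Then $G_w\neq0$ along the path. By Lemma~\ref{lem:focal}(b), the product $c\prod g_w^{-b_g}$ is the constant $t^{-m}$. So $\Phi(w+s\xi)\to t^{-m}$ uniformly as $s\to0^+$. Hence $\vartheta(w+sK'^{-1})=\vartheta(w+sK^{-1})=0$, and Lemma~\ref{lem:sign} gives $K'\succ0$.

The function $\det(K'+x\,pp^\top)$ is affine in $x$, with nonzero slope at $K'=K$. So $Q$ projects birationally onto the quotient of $K+A$ by $pp^\top$. Therefore a general real point of $K+A$ is positive definite on $p^\perp$. This forces all matrices in $A$ to vanish on $p^\perp$, as bilinear forms. Thus the only positive semidefinite matrices in $A$ are multiples of $pp^\top$. For $S\succ0$, the matrix $\nabla\log G_w(S)$ is one of them, which proves the claim.
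\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}, (a) or (b) implies (c)]
By Propositions~\ref{prop:contact} and~\ref{prop:axis}, $G_w$ is a product of minors at all focal points, for a Zariski dense set of general pairs $(K,N)$. The condition is constructible, so it holds for all general pairs.

Let $g$ be a prime factor of $\Phi$, and let $S\in\Lambda_g$ be general. The zeros $w=S+t\Psi(S)^{-1}$ of $g$ on its characteristic line are real, because $g$ has only real roots on the line $\Psi(S)^{-1}+\RR S$. So each $g_w$ is a product of real minors $\det S_Y$ that have no zero on $\Lambda_g$. Every element of $\Lambda_g$ is then positive definite on $Y$. Moreover $\nabla\log\det S_Y=\sum y_iy_i^\top$ for an $S$-orthonormal basis of $Y$. By Proposition~\ref{prop:grad}, $\nabla\log g(S)$ lies in the closed convex cone generated by those matrices $yy^\top$ that are nonnegative on $\Lambda_g$.

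Let $S$ tend to a point $S_0\in\partial\Lambda_g$ with $\nabla g(S_0)\ne0$. Then $\nabla g(S_0)$ is, up to sign, a sum of such matrices. Each summand is orthogonal to $S_0$, so it supports $\Lambda_g$ at a smooth boundary point and is proportional to $\nabla g(S_0)$. Thus $\nabla g(S_0)$ has rank one. These points are Zariski dense in $V(g)$, so $g$ is a minor by Lemma~\ref{lem:minor}.
\end{proof}

\section{Graphical models and examples}\label{sec:ex}

DAG models have ML degree one, see \cite[Section~5]{AGKMS24}. We now show that they are the only such models that are unaffected by the choice of a unit for each variable.

\begin{corollary}\label{cor:dag}
Let $X$ be statistical, and suppose that $DXD=X$ for all positive diagonal matrices $D$. Then $X$ has ML degree one if and only if it is the Zariski closure of the Gaussian model of a DAG.
\end{corollary}

\begin{proof}
Suppose that $X$ has ML degree one. By Zariski density, $X$ is invariant under all invertible complex diagonal matrices. So the positive definite matrix $\Psi(I)$ is fixed by all sign changes, and hence is diagonal. Its orbit is dense in $\Delta_\CC$, so Theorem~\ref{thm:rec} applies. The connected torus preserves each prime factor $\det S_Y$ up to a scalar, so each $Y$ is a coordinate subspace. In the proof of Lemma~\ref{lem:hall}, we may refine the matched pairs by coordinate subspaces. Then the $e_i$ can be taken to be the standard basis vectors in some order, and $P_i$ specifies the parents of the $i$th one.
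\end{proof}

The hypothesis holds for undirected and chain graph models, for factor analysis, and for linear structural equation models with feedback loops, correlated errors or hidden variables. For each of these, the MLE is rational only when the model has the same equations as a DAG. We end with two examples that mark the limits of Theorem~\ref{thm:rec}.

\begin{example}
The symmetric $3\times3$ matrices with zero diagonal have ML degree one, with $\Phi=1/(4s_{12}s_{13}s_{23})$. This variety is invariant under diagonal scaling and $\Phi$ has simple poles, but its factors are not psd-stable. So Theorem~\ref{thm:rec} and Corollary~\ref{cor:dag} fail for varieties that are not statistical.
\end{example}

\begin{example}\label{ex:cyclide}
Poles of higher order arise from regressions with a common variance. These are the models $\{\omega B^\top B\}$, where $B$ ranges over an affine space of matrices of determinant one. Their solutions are the $m$th powers $(m/\phi)^m$, where $\phi$ is the minimum of a quadratic function. Not every statistical solution that is an $m$th power arises in this way.

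Regard Hermitian $2\times2$ matrices as real symmetric $4\times4$ matrices, and let $X$ be the cone over the surface
\[
k_{11}=1+a^2,\qquad k_{12}=(1+a^2)\,b+ia,\qquad k_{22}=1+(1+a^2)\,b^2,\qquad a,b\in\RR .
\]
These matrices are positive definite of determinant one. For suitable independent linear forms $u_j$ in $S$,
\[
\langle S,K\rangle=(1+a^2)(u_1+2u_3b+u_2b^2)+2u_4a+u_2 .
\]
Minimizing first over $b$ and then over $a$ gives $\phi=q+u_2-u_4^2/q$, where $q=u_1-u_3^2/u_2$. The gradient of $\phi$ is the minimizer, so $\Phi=(4/\phi)^4$ solves \eqref{pde}, and $X$ is statistical of ML degree one.

However, no polynomial map of degree at most two has dense image in this surface. For such a map, $a$ would be affine and nonconstant. The squarefree polynomial $1+a^2$ would divide $(\Re k_{12})^2$, and hence $\Re k_{12}$, so $b$ would be constant. Thus $X$ is not of the form $\{\omega B^\top B\}$. Parametrizing the psd-stable solutions with higher-order poles remains open.
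\end{example}

\end{document}
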